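\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}

\newcommand{\J}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Supp}{\mathrm{Supp}}

\begin{document}

\title[Bounds on analytic multiplier ideals]{Bounds on analytic multiplier ideals from the restriction theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lehmann proved that for most pseudo-effective divisors $L$ the diminished ideal $\J_{\sigma}(L)$ contains the multiplier ideal of a current of minimal singularities. We give a short proof that applies to every $L$. It rests on two qualitative properties of multiplier ideals: Nadel vanishing and the restriction theorem. The new step is a direct deduction of strong openness from the restriction theorem.
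\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety and let $L$ be an $\R$-divisor on $X$. By a theorem of \cite{demailly92}, $L$ is pseudo-effective exactly when its numerical class contains a closed positive current. The least singular such current is denoted $T_{min}$. Its multiplier ideal $\J(T_{min})$ governs the vanishing theorems available for $L$, and one would like to bound it in terms of linear series.

Since $L$ need not have any sections, the linear series must come from nearby big divisors. Adding a small ample divisor to $L$ and taking the asymptotic multiplier ideal gives the perturbed ideal $\J_{-}(L)$. A sharper invariant is the diminished ideal $\J_{\sigma}(L)$, which equals $\J_{-}((1+\epsilon)L)$ for small $\epsilon>0$ (see Definition \ref{idealsdefn}). The main theorem of \cite{lehmann14} compares it with the analytic ideal.

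\begin{thrm}[\cite{lehmann14}, Theorem 1.2] \label{lehmannthrm}
Let $L$ be a pseudo-effective $\R$-divisor on a smooth complex projective variety $X$.
\begin{enumerate}
\item The containment $\J(T_{min,\alpha L}) \subset \J_{\sigma}(\alpha L)$ holds for all $\alpha$ in an open dense set $U \subset \R_{>0}$. Here $T_{min,\alpha L}$ has minimal singularities in the class of $\alpha L$.
\item If $L$ admits a Zariski decomposition on a smooth birational model, then $\J(T_{min}) \subset \J_{\sigma}(L)$.
\end{enumerate}
\end{thrm}

Our goal is a simpler proof. We obtain both parts at once, with $U = \R_{>0}$ and with no assumption on Zariski decompositions.

\begin{thrm} \label{mainthrm}
Let $L$ be a pseudo-effective $\R$-divisor on a smooth complex projective variety $X$. Every closed positive $(1,1)$-current $T$ in the numerical class of $L$ satisfies
\begin{equation*}
\J(T) \subset \J_{\sigma}(L).
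\end{equation*}
\end{thrm}

The statement of Theorem \ref{mainthrm} is known. It is \cite{lehmann14} Conjecture 1.1, which \cite{gz14} settles by combining Theorem \ref{lehmannthrm} with the strong openness theorem $\J(\varphi) = \bigcup_{\epsilon>0} \J((1+\epsilon)\varphi)$. We assume neither of these results.

The proof of Theorem \ref{lehmannthrm} in \cite{lehmann14} works on the space of all real valuations. It uses the theorem of \cite{jm12} that asymptotic jumping numbers are computed by valuations, the description of the Lelong numbers of $T_{min}$ in \cite{boucksom04}, and a separate argument for each part. A second route, indicated in \cite{lehmann14} Remark 1.5, adapts \cite{del00} Theorem 1.11. It uses global $L^{2}$ extension with uniform constants, and it yields Theorem \ref{mainthrm} once a proof of strong openness is added.

We show that the restriction theorem for multiplier ideals, already recorded in \cite{del00}, does the work of all these tools. We apply it twice, in Lemma \ref{curvelemma} and Proposition \ref{openness}. The only other substantial input is Nadel vanishing, which is needed even to define $\J_{-}(L)$. Beyond quoting these two theorems, we solve no $\overline{\partial}$-equation and use no uniform $L^{2}$ estimate.

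\subsection{Outline}

Section \ref{backgroundsection} collects definitions and standard facts. In Section \ref{perturbedsection} we prove that $\J(T) \subset \J_{-}(L)$. Nadel vanishing places $\J(mT)$ inside the base ideal of a linear series close to $|mL|$, and restriction to a disc allows us to divide by $m$.

In Section \ref{diminishedsection} we gain the factor $1+\epsilon$. Given a local weight $\varphi(z)$, we introduce one more variable $w$ and add to $\varphi$ the functions
\begin{equation*}
2\max \{ \epsilon_{k}\varphi(z), \, \log|w-w_{k}| \}
\end{equation*}
for a sequence $w_{k} \to 0$. Each of these is bounded on the slice $w=0$, where it is harmless if $\epsilon_{k}$ is small. On the slice $w=w_{k}$ it forces integrability against $(1+\epsilon_{k})\varphi$. Thus a single extension of $f \in \J(\varphi)$ from $w=0$ exhibits $f$ as a limit of elements of the ideals $\J((1+\epsilon_{k})\varphi)$.

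\begin{rmk}
Openness was proved for the unit ideal in \cite{berndtsson13} and in general in \cite{gz15a}. The idea of extending from one slice and examining a nearby slice comes from \cite{gz15a} and \cite{hiep14}. Those papers slice the original space, so they need induction on the dimension, a uniform constant in the extension theorem, and either curve selection or standard bases.

Our last step, that ideals of germs are closed under limits, is also familiar in this subject; compare \cite{gz15b}. There are recent short proofs of openness in \cite{chen26}, from a stability property of weighted Bergman spaces, and in \cite{takakura26}, from a generalized Skoda division theorem proved by a twisted $\overline{\partial}$-estimate. The latter is perhaps the closest to ours, since \cite{ohsawa04} derives division from extension by adding variables. It gives sharp effective bounds, which our argument does not. To our knowledge the weight above, and the deduction of openness from the qualitative restriction theorem, are new.
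\end{rmk}

\section{Background} \label{backgroundsection}

We fix a smooth complex projective variety $X$ of dimension $n$. Divisors have real coefficients unless we say otherwise, and $D \sim_{\Q} D'$ means that a positive integer multiple of $D-D'$ is principal. By GAGA we identify coherent sheaves on $X$ with their analytifications, and we test containments on analytic stalks.

\subsection{Asymptotic Multiplier Ideals}

For an effective divisor $D$ with log resolution $\mu: Y \to X$ one sets $\J(D) = \mu_{*}\cO_{Y}(K_{Y/X} - \lfloor \mu^{*}D \rfloor)$. If $\mu$ is a log resolution of a non-zero ideal sheaf $\mathfrak{b}$ and $\mathfrak{b} \cdot \cO_{Y} = \cO_{Y}(-N)$, one sets $\J(c \cdot \mathfrak{b}) = \mu_{*}\cO_{Y}(K_{Y/X} - \lfloor cN \rfloor)$.

\begin{defn}[\cite{lehmann14}, Definitions 3.5, 4.3 and 6.2] \label{idealsdefn}
Let $L$ be a pseudo-effective divisor and let $A$ be an ample divisor.
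\begin{enumerate}
\item For $L$ big, $\J(\Vert L \Vert)$ is the largest of the ideals $\J(D)$ with $D \geq 0$ and $D \sim_{\Q} L$.
\item $\J_{-}(L)$ is the common value of $\J(\Vert L + \frac{1}{t}A \Vert)$ for large integers $t$.
\item $\J_{\sigma}(L)$ is the largest of the ideals $\J_{-}((1+\epsilon)L)$ with $\epsilon>0$.
\end{enumerate}
\end{defn}

Remark \ref{welldefined} recalls why these ideals exist. The next lemma takes care of irrational coefficients.

\begin{lem} \label{addample}
Let $D$ be an effective divisor and let $A$ be an ample divisor. There is an effective $A' \sim_{\Q} A$ with $\J(D+A') = \J(D)$.
\end{lem}

\begin{proof}
Fix a log resolution $\mu$ of $\Supp(D) \cup \Supp(A)$. Write $A = A_{0}+R$ with $A_{0} = \frac{1}{k}\lfloor kA \rfloor$, so that $R \geq 0$. For large $k$ the $\Q$-divisor $A_{0}$ is ample and $\lfloor \mu^{*}(D+R) \rfloor = \lfloor \mu^{*}D \rfloor$. Choose $\ell \geq 2$ with $\ell A_{0}$ very ample and let $C \in |\ell A_{0}|$ be general. By Bertini's theorem, adding $\frac{1}{\ell}\mu^{*}C$ preserves both the normal crossings and the round-down. Take $A' = R + \frac{1}{\ell}C$.
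\end{proof}

\subsection{Analytic Multiplier Ideals}

Let $\varphi \not\equiv -\infty$ be a plurisubharmonic function on a connected complex manifold. The ideal sheaf $\J(\varphi)$ consists of the holomorphic germs $f$ for which $|f|^{2}e^{-2\varphi}$ is locally integrable. By a positive current we mean a closed positive $(1,1)$-current $T$. Locally $T = \frac{i}{\pi}\partial\overline{\partial}\varphi$ for a plurisubharmonic weight $\varphi$, and $\J(T) = \J(\varphi)$.

In one variable $t$, the multiplier ideal is determined by the Lelong number $\nu$ of $\varphi$ at $0$, that is, by the mass of $T$ at $0$:
\begin{equation} \label{onevariable} \tag{*}
\J(\varphi)_{0} = (t^{\lfloor \nu \rfloor}).
\end{equation}
Indeed, $\varphi_{0} = \varphi - \nu\log|t|$ is subharmonic with no mass at $0$. So it is bounded above near $0$, and for each $c>0$ the function $e^{-c\varphi_{0}}$ is integrable near $0$ (\cite{demailly12} Lemma 5.6). By H\"older's inequality, $|t|^{2k}e^{-2\varphi}$ is integrable near $0$ exactly when $k>\nu-1$.

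The following two theorems are our main tools.

\begin{thrm}[Restriction; \cite{ot87}, \cite{del00}] \label{restriction}
Let $\gamma: Z \to W$ be a holomorphic map of connected complex manifolds and let $\varphi$ be a plurisubharmonic function on $W$ with $\varphi \circ \gamma \not\equiv -\infty$. Then
\begin{equation*}
\J(\varphi \circ \gamma) \subset \J(\varphi) \cdot \cO_{Z}.
\end{equation*}
\end{thrm}

For a submanifold $Z$ this says that each germ in $\J(\varphi|_{Z})$ extends to a germ in $\J(\varphi)$. It is the qualitative form of the Ohsawa-Takegoshi theorem stated in \cite{del00} Section 1. For a general map one restricts to the graph in $Z \times W$, using that the pullback of $\varphi$ to $Z \times W$ has multiplier ideal $\J(\varphi) \cdot \cO_{Z \times W}$ (\cite{del00} Theorem 2.6 (i)). Taking $Z$ to be a point where $\varphi$ is finite shows that $\J(\varphi) \neq 0$.

\begin{thrm}[Nadel; \cite{demailly12}, Proposition 5.7 and Theorem 5.11] \label{nadel}
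Let $T$ be a positive current in the class of a divisor $L$. Then $\J(T)$ is coherent. If $M$ is an integral divisor with $M-L$ ample, then
\begin{equation*}
H^{i}(X, \cO_{X}(K_{X}+M) \otimes \J(T)) = 0 \qquad \textrm{for all } i>0.
\end{equation*}
\end{thrm}

This is the usual statement for a singular metric on $\cO_{X}(M)$ with curvature $T+\omega$, where $\omega$ is a K\"ahler form in the class of $M-L$. We use it through a standard consequence (see \cite{siu98} and \cite{del00} Theorem 1.10). Fix a very ample integral divisor $H$ and put $G = K_{X}+nH$.

\begin{cor} \label{globalgeneration}
Let $T$ be a positive current in the class of $L$. If $M$ is an integral divisor with $M-L-G$ ample, then $\cO_{X}(M) \otimes \J(T)$ is globally generated.
\end{cor}

\begin{proof}
Theorem \ref{nadel} gives $H^{i}(X, \cO_{X}(M-iH) \otimes \J(T)) = 0$ for $1 \leq i \leq n$. These vanishings imply global generation by Mumford's regularity theorem (\cite{lazarsfeld04} Theorem 1.8.5).
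\end{proof}

\begin{rmk} \label{welldefined}
For completeness we check that the three parts of Definition \ref{idealsdefn} make sense.
\begin{enumerate}
\item Given effective $D_{1},D_{2} \sim_{\Q} L$, choose $k \geq 2$ with $k(D_{1}-D_{2})$ principal and a general $C \in |\lfloor kD_{1} \rfloor|$. By Bertini's theorem the multiplier ideal of $\frac{1}{k}(C + kD_{1} - \lfloor kD_{1} \rfloor)$ contains both $\J(D_{i})$. Since $X$ is Noetherian, there is a largest ideal.
\item The ideals $\J(\Vert L + \frac{1}{t}A \Vert)$ decrease with $t$ by Lemma \ref{addample}. Each is the multiplier ideal of a current of integration (\cite{del00} Section 1), so by Corollary \ref{globalgeneration} one line bundle makes all of them globally generated. The spaces of sections stabilize, and hence so do the ideals. By Lemma \ref{addample} the stable value lies in $\J(\Vert L+A' \Vert)$ for every ample $A'$, so it does not depend on $A$.
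\item Given $c>1$ and an ample $A$, choose a rational $r>1$ with $r(L+A)-cL$ ample. Then $\J_{-}(cL) \subset \J(\Vert r(L+A) \Vert) \subset \J(\Vert L+A \Vert)$, so $\J_{-}(cL) \subset \J_{-}(L)$. Thus the ideals $\J_{-}((1+\epsilon)L)$ increase as $\epsilon$ decreases, and they stabilize.
\end{enumerate}
\end{rmk}

\section{Perturbed Ideals} \label{perturbedsection}

In this section we prove that $\J(T) \subset \J_{-}(L)$. The following lemma is usually obtained from the approximation theorem of \cite{demailly92} (see also \cite{bfj08}). It is enough to restrict to a disc.

\begin{lem} \label{curvelemma}
Let $T$ be a positive current on $X$, let $m$ be a positive integer, and let $\mathfrak{b}$ be a coherent ideal sheaf containing $\J(mT)$. Then $\J(T) \subset \J(\frac{1}{m} \cdot \mathfrak{b})$.
\end{lem}

\begin{proof}
Let $\mu: Y \to X$ be a log resolution with $\mathfrak{b} \cdot \cO_{Y} = \cO_{Y}(-N)$. Let $\varphi$ be a weight for $T$ on a coordinate ball $B$, and let $f \neq 0$ be holomorphic on $B$ with $\int_{B} |f|^{2}e^{-2\varphi} < \infty$. Fix a component $E$ of $\Supp(N) \cap \mu^{-1}(B)$. Denote by $b$ and $k$ its coefficients in $N$ and in $\mathrm{div}(f \circ \mu) + K_{Y/X}$. We must show that $k \geq \lfloor b/m \rfloor$.

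Near a general point of $E$ choose coordinates $(t,y)$ in which these two divisors are defined by $t^{b}$ and $t^{k}$. By change of variables, $|t|^{2k}e^{-2\varphi \circ \mu}$ is integrable near this point. By Fubini's theorem we can fix $y$ so that the disc $\gamma(t) = \mu(t,y)$ satisfies $\varphi \circ \gamma \not\equiv -\infty$ and $t^{k} \in \J(\varphi \circ \gamma)_{0}$. If $\nu$ is the Lelong number of $\varphi \circ \gamma$ at $0$, then $k \geq \lfloor \nu \rfloor$ by \eqref{onevariable}. On the other hand, \eqref{onevariable} and Theorem \ref{restriction} give
\begin{equation*}
(t^{\lfloor m\nu \rfloor}) = \J(m\varphi \circ \gamma)_{0} \subset \mathfrak{b} \cdot \cO_{\C,0} = (t^{b}).
\end{equation*}
Thus $\nu \geq b/m$, and $k \geq \lfloor b/m \rfloor$.
\end{proof}

\begin{prop} \label{perturbedbound}
Let $T$ be a positive current in the class of a divisor $L$. Then $\J(T) \subset \J(\Vert L+A \Vert)$ for every ample divisor $A$. In particular $\J(T) \subset \J_{-}(L)$.
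\end{prop}

\begin{proof}
Approximating the coefficients of $L+\frac{1}{2}A$, we find a $\Q$-divisor $Q$ such that $Q-L$ and $L+A-Q$ are ample. Choose $m \geq 2$ so that $mQ$ is integral and $m(Q-L)-G$ is ample. By Corollary \ref{globalgeneration} the sheaf $\cO_{X}(mQ) \otimes \J(mT)$ is globally generated, so the base ideal $\mathfrak{b}$ of $|mQ|$ contains $\J(mT)$. Lemma \ref{curvelemma} yields
\begin{equation*}
\J(T) \subset \J(\tfrac{1}{m} \cdot \mathfrak{b}) = \J(\tfrac{1}{m}D)
\end{equation*}
for a general $D \in |mQ|$; the equality is Bertini's theorem on a log resolution of $\mathfrak{b}$ (\cite{lazarsfeld04} Proposition 9.2.26). By Lemma \ref{addample} there is an effective $A' \sim_{\Q} L+A-Q$ with $\J(\frac{1}{m}D) = \J(\frac{1}{m}D+A')$. Since $\frac{1}{m}D+A' \sim_{\Q} L+A$, this ideal lies in $\J(\Vert L+A \Vert)$.
\end{proof}

\section{Diminished Ideals} \label{diminishedsection}

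To pass from $\J_{-}(L)$ to $\J_{\sigma}(L)$ we must replace $T$ by $(1+\epsilon)T$. The next statement is the strong openness theorem of \cite{gz15a}. We prove it by applying Theorem \ref{restriction} in one dimension higher.

\begin{prop} \label{openness}
Let $\varphi$ be plurisubharmonic near $0 \in \C^{n}$ and let $f \in \J(\varphi)_{0}$. Then $f \in \J((1+\epsilon)\varphi)_{0}$ for some $\epsilon>0$.
\end{prop}

\begin{proof}
We may assume that $f \neq 0$. After subtracting a constant from $\varphi$ and rescaling $f$, we have $\varphi \leq 0$ and $\int_{B} |f|^{2}e^{-2\varphi} < 1$ on a ball $B$ centered at $0$. Write $\Delta_{r}$ for the disc $|w|<r$ and put $w_{k} = 3^{-k}$ for $k \geq 1$. On $B \times \Delta_{1/2}$ consider the plurisubharmonic functions
\begin{equation*}
\psi_{k}(z,w) = \max \{ \epsilon_{k}\varphi(z), \, \log|w-w_{k}| \} \leq 0,
\qquad
\Phi_{k} = \varphi + 2\sum_{j=1}^{k} \psi_{j}.
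\end{equation*}
We choose the numbers $\epsilon_{k}>0$ one after another so that
\begin{equation*}
\int_{B} |f(z)|^{2}e^{-2\Phi_{k}(z,0)} < 1.
\end{equation*}
This holds for $\Phi_{0}=\varphi$. Passing from $k-1$ to $k$ multiplies the integrand by $e^{-4\psi_{k}(z,0)}$, which is at most $w_{k}^{-4}$ and tends to $1$ almost everywhere as $\epsilon_{k} \to 0$. So any small $\epsilon_{k}$ will do, by dominated convergence.

Let $\Phi$ be the decreasing limit of the $\Phi_{k}$. Monotone convergence gives $\int_{B} |f|^{2}e^{-2\Phi(z,0)} \leq 1$. In particular $\Phi(\cdot,0) \not\equiv -\infty$ and $\Phi$ is plurisubharmonic. By Theorem \ref{restriction} there is a holomorphic function $F$ on a smaller neighborhood $B' \times \Delta_{2r}$ of the origin with
\begin{equation*}
F(z,0) = f(z), \qquad \int_{B' \times \Delta_{2r}} |F|^{2}e^{-2\Phi} < \infty.
\end{equation*}

Suppose that $w_{k}<r$ and let $z \in B'$ be a point where $\varphi$ is finite. The disc $|w-w_{k}| < re^{\epsilon_{k}\varphi(z)}$ lies in $\Delta_{2r}$. On it $\psi_{k} = \epsilon_{k}\varphi(z)$, so that $\Phi \leq (1+2\epsilon_{k})\varphi(z)$. The mean value inequality for $|F(z,\cdot)|^{2}$ on this disc gives
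\begin{equation*}
\int_{\Delta_{2r}} |F(z,\cdot)|^{2}e^{-2\Phi(z,\cdot)} \geq \pi r^{2} \, |F(z,w_{k})|^{2} \, e^{-2(1+\epsilon_{k})\varphi(z)}.
\end{equation*}
Integrating over $B'$, we see that $F(\cdot,w_{k})$ belongs to
\begin{equation*}
I := \bigcup_{\epsilon>0} \J((1+\epsilon)\varphi)_{0}.
\end{equation*}
The union is nested, so $I$ is an ideal of the local ring $(\cO_{\C^{n},0},\mathfrak{m})$.

As $k \to \infty$, the Taylor coefficients of $F(\cdot,w_{k})$ at $0$ converge to those of $f$. The image of $I$ in $\cO_{\C^{n},0}/\mathfrak{m}^{j}$ is a linear subspace of a finite-dimensional space, and so it is closed. Thus $f \in I+\mathfrak{m}^{j}$ for every $j$, and $f \in I$ by Krull's intersection theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthrm}]
Let $x \in X$ and $f \in \J(T)_{x}$. By Proposition \ref{openness} we have $f \in \J((1+\epsilon)T)_{x}$ for some $\epsilon>0$. The current $(1+\epsilon)T$ lies in the class of $(1+\epsilon)L$, so Proposition \ref{perturbedbound} and Definition \ref{idealsdefn} give
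\begin{equation*}
f \in \J_{-}((1+\epsilon)L)_{x} \subset \J_{\sigma}(L)_{x}. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{lehmannthrm}]
Apply Theorem \ref{mainthrm} to $\alpha L$ and $T_{min,\alpha L}$. This proves (1) with $U=\R_{>0}$, and the case $\alpha=1$ proves (2).
\end{proof}

\section{Examples}

We end with two examples discussed in \cite{lehmann14}. The first shows that Theorem \ref{mainthrm} improves on Proposition \ref{perturbedbound} and can be an equality. The second shows that it need not be one.

\begin{exmple}[\cite{lehmann14}, Example 4.5]
Let $\pi: S \to \mathbb{P}^{2}$ be the blow-up of a point, with exceptional curve $E$, and let $L$ be the sum of $E$ and the pullback of a line. Then $\J_{-}(L) = \cO_{S}$ and $\J_{\sigma}(L) = \cO_{S}(-E)$. The latter is the multiplier ideal of $\pi^{*}\omega + [E]$, where $\omega$ is the Fubini-Study form.
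\end{exmple}

\begin{exmple}[\cite{dps01}, Example 2.5]
Lemma \ref{addample} with $D=0$ shows that every nef divisor has trivial diminished ideal. This applies to the tautological class on the ruled surface defined by the nonsplit self-extension of the structure sheaf of an elliptic curve. For this class $\J(T_{min})$ is nevertheless a proper ideal.
\end{exmple}

\end{document}
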